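\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\e{\varepsilon}
\def\phe{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Typical points of the Szeg\H{o} tori]{Typical points of invariant tori and long time statistics for the cubic Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Haar measure on the invariant tori of the cubic Szeg\H{o} equation, which governs the long time statistics of every nonresonant solution. We obtain an exact formula for the mean square of the $H^1$ norm in terms of the actions. Higher norms obey an anomalous scaling law: the relative gaps between the actions enter the mean square of the $H^s$ norm with the quadratic exponent $s(2s-1)$. This yields a characterisation of the tori whose time averaged spectrum is rapidly decreasing. For fast decaying actions, we compute the almost sure Sobolev exponent. Finally, for generic smooth data, we prove that all the Sobolev norms above $H^{\frac12}$ tend to infinity outside a set of times of density zero. The proofs rest on a factorisation of the inverse spectral transform in a noncommutative ring of polynomials.
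\end{abstract}
\maketitle

\section{Introduction}
\subsection{The cubic Szeg\H{o} equation}
The subject of this paper is the statistical behaviour of the solutions of
\begin{equation}\label{szego}
i\partial_tu=\Pi(|u|^2u)\ ,
\end{equation}
a model of wave turbulence due to G\'erard and Grellier \cite{GG1}. Here $\T$ is the unit circle with its normalised length, and $\Pi$ is the orthogonal projector of $L^2(\T)$ onto the Hardy space $L^2_+$ of functions $u=\sum_{n\ge0}\hat u(n)z^n$. For $s\ge\frac12$, the equation defines a global flow on the space $H^s_+$ given by the norm
$$\|u\|_{H^s}^2=\sum_{n\ge0}(1+n)^{2s}|\hat u(n)|^2\ ,$$
and therefore on $C^\infty_+=\bigcap_sH^s_+$. The flow preserves the singular values $(\rho_j)_{j\ge1}$ and $(\sigma_k)_{k\ge1}$ of the two antilinear Hankel operators
$$H_uf=\Pi(u\overline f)\ ,\qquad K_uf=\Pi(\overline z\,u\overline f)\ .$$
These numbers interlace, so that $s_{2j-1}:=\rho_j$, $s_{2k}:=\sigma_k$ defines a nonincreasing sequence. Moreover $\|u\|_{H^{1/2}}^2=\sum_j\rho_j^2$.

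\subsection{The spectral transform and the Haar measure}
Let us state the facts from \cite{GG2,GG3} that we shall use. Given $s_1>\dots>s_{2N}>0$ and angles $\psi_1,\dots,\psi_{2N}$, the system
\begin{equation}\label{system}
\sum_{k=1}^N\frac{\rho_j{\rm e}^{i\psi_{2j-1}}-z\sigma_k{\rm e}^{i\psi_{2k}}}{\rho_j^2-\sigma_k^2}\,\xi_k(z)=1\ ,\quad j=1,\dots,N\ ,
\end{equation}
has a unique solution for $|z|\le1$. The nonzero singular values of the rational function $u_N=\xi_1+\dots+\xi_N$ are $s_1,\dots,s_{2N}$. The function $\xi_k$ is the orthogonal projection of $u_N$ onto $\ker(K_{u_N}^2-\sigma_k^2)$, and
\begin{equation}\label{norming}
\|\xi_k\|_{L^2}^2=\frac{\prod_j|\rho_j^2-\sigma_k^2|}{\prod_{l\ne k}|\sigma_l^2-\sigma_k^2|}\ .
\end{equation}
The functions $u_N$ obtained in this way are dense in $C^\infty_+$.

If $(s_r)_{r\ge1}$ is positive, strictly decreasing and square summable, then $u_N$ converges in $H^{\frac12}$ for every sequence of angles. The limit defines a homeomorphism from $\T^\infty$ onto the set $\mathcal T=\mathcal T((s_r)_{r\ge1})$ of functions having these singular values. We call such a set a \emph{torus}. On it, \eqref{szego} becomes $\dot\psi_r=s_r^2$.

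We denote by $\mu$ the Haar measure of $\mathcal T$, for which the angles are independent and uniformly distributed, and by $\E$ the corresponding expectation. Set
$$\mathcal E_n:=\E\,|\hat u(n)|^2\ .$$
We say that $\mathcal T$ is \emph{nonresonant} if the $s_r^2$ are linearly independent over $\Q$. A generic element of $C^\infty_+$ lies on a nonresonant torus \cite[Lemma 2]{GG4}. By Weyl's theorem, \emph{every} trajectory on such a torus is equidistributed with respect to $\mu$. In particular,
$$\mathcal E_n=\lim_{T\to\infty}\frac1T\int_0^T|\hat u(t,n)|^2\,dt$$
is the time averaged spectrum of the solution, the basic object of wave turbulence. Furthermore, by Birkhoff's theorem, $\E\|u\|^2_{H^s}=\sum_n(1+n)^{2s}\mathcal E_n$ is the time average of $\|u(t)\|^2_{H^s}$ for almost every datum.

The known results on turbulence for \eqref{szego} concern special times or special angles. It is proved in \cite{GG3} that, for generic data in $C^\infty_+$ and $s>\frac12$, the $H^s$ norm grows faster than any power along one sequence of times and stays bounded along another one; see also the survey \cite{GG5} for the generic unboundedness of time averages of the $H^1$ norm. In \cite{GG4}, which is our starting point, G\'erard and Grellier ask how the regularity of $u$ can be read on $(s_r,\psi_r)_{r\ge1}$. They show that the torus of a generic smooth function contains a dense $G_\delta$ set disjoint from every $H^s$, $s>\frac12$. They attribute this to the smallness of the relative gaps $1-s_{r+1}/s_r$, in view of a lower bound for $\|u_N\|_{C^1}$ when all the angles vanish. Growth of Sobolev norms is also known on the line \cite{Po,GP}, and infinite cascades have recently been constructed for the half-wave equation \cite{Ch}. Gibbs and Gaussian measures are considered in \cite{BTT,CT}. These works do not determine the size of $\mathcal E_n$, or the regularity of a $\mu$-typical function.

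\subsection{Overview of the results}
We begin with an exact law, which shows that the mean square of the $H^1$ norm is a sum of two-body interactions between the singular values.

\begin{theorem}\label{exact}
On every torus, the following equality holds in $[0,+\infty]$:
$$\E\|u\|_{H^1}^2=\sum_{j\ge1}\rho_j^2+2\sum_{j,k\ge1}\frac{\rho_j^2\,\sigma_k^2}{|\rho_j^2-\sigma_k^2|}\ .$$
\end{theorem}

When $N=1$, a relative gap $\delta$ produces a bump of height about $s_1$ and width about $\delta$, whose squared $H^s$ norm is of order $s_1^2\delta^{-(2s-1)}$. One might expect this exponent to persist for general tori. It does not.

\begin{theorem}\label{anomalous}
Let $q\ge2$ be an integer and $s=\frac{q+1}2$. There exists $C_q>0$ such that, on every torus,
$$\frac1{C_q}\sum_{r\ge1}s_r^2\Big(1-\frac{s_{r+q}}{s_r}\Big)^{-s(2s-1)}\le\E\|u\|_{H^s}^2\le C_q\sum_{r\ge1}s_r^2\Big(1-\frac{s_{r+1}}{s_r}\Big)^{-s(2s-1)}.$$
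\end{theorem}

The two series are comparable whenever consecutive relative gaps are comparable. For instance, if $s_r=r^{-\kappa}$ and $s\in\{1,\frac32,2,\dots\}$, Theorems \ref{exact} and \ref{anomalous} give
$$\sum_nn^{2s}\mathcal E_n<\infty\quad\Longleftrightarrow\quad2\kappa>1+s(2s-1)\ .$$
Exponents which are quadratic in the order are the signature of the log-normal intermittency of Kolmogorov and Obukhov \cite{K}. Here they arise from a deterministic Hamiltonian equation. We also obtain a precise form of the principle, put forward in \cite{GG4}, that small gaps are responsible for turbulence.

\begin{corollary}\label{criterion}
The sequence $(\mathcal E_n)$ decays faster than every power of $n$ if and only if
$$\lim_{r\to\infty}\frac{\log(s_r-s_{r+1})}{\log s_r}=1\ .$$
In this case, $\mu$-almost every element of the torus is smooth.
\end{corollary}

Almost sure regularity is governed by a different quantity. Let $\Omega=\bigcup_j(\sigma_j^2,\rho_j^2)$. Let $\Omega_k$ be the set of pairs $(y,y')$ with $0<y'<\sigma_k^2<y$ such that $y$ and $y'$ are both in $\Omega$ or both outside $\Omega$. We set
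\begin{equation}\label{defL}
L_k:=\iint_{\Omega_k}\frac{dy\,dy'}{(y-y')^2}\in(0,\infty)\ .
\end{equation}
This number plays the role of a Lyapunov exponent. We shall see that the $k$-th eigenfunction of $K_u^2$ typically concentrates on a set of length about ${\rm e}^{-L_k}$.

\begin{theorem}\label{almostsure}
Assume that $s_r=O({\rm e}^{-r^\beta})$ for some $\beta>\frac12$. Then, for $\mu$-almost every $u\in\mathcal T$,
$$\sup\{s:u\in H^s\}=\frac12+\liminf_{k\to\infty}\frac{\log(1/\sigma_k)}{L_k}\ .$$
\end{theorem}

No assumption is made on the gaps, and the theorem applies to every torus containing a real analytic function. As an example, take for $(s_r)$ the numbers ${\rm e}^{-j}$ and ${\rm e}^{-j\pm\eta_j}$, $j\ge1$, with $\eta_j={\rm e}^{-3j}$. Then $(L_k)$ is bounded, while the double series of Theorem \ref{exact} diverges. Almost every point of this torus is smooth, and yet $\sum n^2\mathcal E_n=\infty$.

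Our last result concerns generic smooth solutions. It shows that the singular functions found in \cite{GG4} have full measure, and that the growth found in \cite{GG3} takes place at almost all large times.

\begin{theorem}\label{generic}
There is a dense $G_\delta$ subset of $C^\infty_+$ whose elements $u_0$ have the following properties. The function $u_0$ lies on a nonresonant torus, and $\mu(H^s_+)=0$ for every $s>\frac12$. The solution of \eqref{szego} with datum $u_0$ satisfies, for every $s>\frac12$ and every $M>0$,
$$\lim_{T\to\infty}\frac1T\,\big|\{t\in[0,T]:\|u(t)\|_{H^s}\le M\}\big|=0\ .$$
\end{theorem}

The common source of these results is the following observation. If all the angles are frozen except those of a set $S$, then, up to a constant and a conjugation, $u_N(z)$ is the function attached to the singular values in $S$ \emph{alone}, composed with a M\"obius map in each angle. Since the Dirichlet integral is M\"obius invariant, suitable averages over a large torus reduce to averages over tori of dimension two or three.

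\subsection{Open problems}
Our proof of Theorem \ref{anomalous} is an induction on $2s$. We do not know whether the exponent $s(2s-1)$ is the right one for all real $s$, even when $s_r=r^{-\kappa}$. We also do not know whether Theorem \ref{almostsure} extends to all rapidly decreasing sequences. This would require a better estimate of the fluctuations in Proposition \ref{concentration}.

\subsection{Organisation of the paper}
Section \ref{factor} establishes the factorisation. Theorem \ref{exact} is proved in Section \ref{law}, and Theorem \ref{anomalous} and its corollary in Section \ref{scaling}. In Section \ref{typical} we deduce Theorem \ref{almostsure} from a concentration inequality for the eigenfunctions of $K_u^2$. Theorem \ref{generic} is obtained in Section \ref{nested}, by inserting nested pairs of singular values. The computation leading to \eqref{defL} is given in Appendix \ref{meanlog}.

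\section{A factorisation of the inverse spectral transform}\label{factor}
Throughout the paper we write $x_r:=s_r^2$.

\subsection{Polynomials in an antilinear variable}
The algebra in this subsection is a special case of the theory of skew polynomials \cite{O,LL}, and \eqref{addition} below is a noncommutative Vi\`ete formula in the spirit of \cite{GR}. We include the short proofs.

Let $\mathscr A$ be the ring of polynomials in $J$ with complex coefficients, subject to $Jc=\overline cJ$. Each $W\in\mathscr A$ can be written uniquely as $A(J^2)-B(J^2)J$, where $A,B$ are ordinary polynomials. For $\lambda\in\C$, put
$$W[\lambda]:=A(|\lambda|^2)-B(|\lambda|^2)\lambda\ .$$
Since $J^2-|\lambda|^2=(J+\overline\lambda)(J-\lambda)$ is central, $W[\lambda]$ is the remainder of $W$ modulo the left ideal $\mathscr A(J-\lambda)$. Hence, with $c=W[\lambda]$, we have $(W'W)[\lambda]=0$ if $c=0$, and otherwise
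\begin{equation}\label{product}
(W'W)[\lambda]=(W'c)[\lambda]=c\,W'[\lambda\overline c/c]\ .
\end{equation}
If $(J-y)W=\tilde A(J^2)-\tilde B(J^2)J$, the values at a real point $x$ satisfy $\tilde A=-x\overline B-yA$ and $\tilde B=-\overline A-yB$. Therefore
\begin{align}
|\tilde A|^2-x|\tilde B|^2&=(|y|^2-x)(|A|^2-x|B|^2)\ ,\label{minus}\\
|\tilde A|^2+x|\tilde B|^2&=(|y|^2+x)(|A|^2+x|B|^2)+4x\,{\rm Re}(yAB)\ .\label{plus}
\end{align}

\begin{lemma}\label{wedderburn}
Let $(\lambda_r)_{r\in R}$ be a finite family of complex numbers with distinct moduli $s_r$. For every $T\subset R$, there is a unique monic element $W_T=A_T(J^2)-B_T(J^2)J$ of degree $|T|$ such that $W_T[\lambda_a]=0$ for all $a\in T$. It depends smoothly on $(\lambda_a)_{a\in T}$, and, for real $x$,
\begin{equation}\label{determinant}
|A_T(x)|^2-x|B_T(x)|^2=P_T(x):=\prod_{a\in T}(x_a-x)\ .
\end{equation}
For $r\notin T$, the number $c=W_T[\lambda_r]$ is not zero. Setting $\lambda_r^T:=\lambda_r\overline c/c$, we have, whenever $S\cap T=\emptyset$,
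\begin{equation}\label{factorisation}
W_{S\cup T}(\lambda)=W_S(\lambda^T)\,W_T(\lambda)\ .
\end{equation}
\end{lemma}
\begin{proof}
Starting from $W_\emptyset=1$, we construct $W_T$ by induction, with the additional property that every element vanishing at the $\lambda_a$, $a\in T$, is a left multiple of $W_T$. This property implies uniqueness. If $r\notin T$, then $P_T(x_r)\ne0$, so $c\ne0$ by \eqref{determinant}. Set $W_{T\cup\{r\}}=(J-\lambda_r^T)W_T$. It vanishes at the required points by \eqref{product}, and satisfies \eqref{determinant} by \eqref{minus}. If $W'W_T$ vanishes at $\lambda_r$, then $W'[\lambda_r^T]=0$, so $W'$ is a left multiple of $J-\lambda_r^T$. This closes the induction. Finally, \eqref{factorisation} follows from \eqref{product} and uniqueness.
\end{proof}

Define $U_T(\lambda)$ by $W_T=J^n-J^{n-1}\overline{U_T}+\dots$, where $n=|T|$, and set $U_\emptyset=0$. For example,
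\begin{equation}\label{examples}
U_{\{a\}}=\overline{\lambda_a}\ ,\qquad U_{\{a,b\}}=\frac{x_a-x_b}{\lambda_a-\lambda_b}\ .
\end{equation}
Comparing coefficients in \eqref{factorisation}, we obtain
\begin{equation}\label{addition}
U_{S\cup T}(\lambda)=U_T(\lambda)+
\begin{cases}U_S(\lambda^T)&\text{if $|T|$ is even,}\\[2pt]
\overline{U_S(\lambda^T)}&\text{if $|T|$ is odd.}\end{cases}
\end{equation}
If $|\omega|=1$, then $\omega(J-\lambda_a)\omega=J-\omega^2\lambda_a$. Thus $W_T(\omega^2\lambda)$ is the monic left scalar multiple of $W_T(\lambda)\omega$, which gives
\begin{equation}\label{phase}
U_T({\rm e}^{i\theta}\lambda)={\rm e}^{-i\theta}U_T(\lambda)\ .
\end{equation}

\subsection{Dependence on one angle}
By a Blaschke factor we mean a map $\Phi(\zeta)={\rm e}^{i\theta}(\zeta-w)/(1-\overline w\zeta)$ with $|w|<1$. We call $\tau=(1+|w|^2)/(1-|w|^2)$ its \emph{distortion}. On $\T$, we have $|\Phi'|\le2\tau$.

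Let $r\notin T$, $s_r>0$, and write $A,B$ for $A_T(x_r),B_T(x_r)$. Then
$$\lambda_r^T=\frac{\overline A\lambda_r-x_r\overline B}{A-B\lambda_r}\ .$$
By \eqref{determinant}, the map $\lambda_r/s_r\mapsto\lambda_r^T/s_r$ of $\T$ is a Blaschke factor if $P_T(x_r)>0$, and the conjugate of a Blaschke factor if $P_T(x_r)<0$. In both cases, its distortion and the modulus of its derivative are
\begin{equation}\label{taug}
\tau_T(r):=\frac{|A|^2+x_r|B|^2}{|P_T(x_r)|}\ ,\qquad g_T(r):=\frac{|P_T(x_r)|}{|W_T[\lambda_r]|^2}\ .
\end{equation}

We now return to \eqref{system}, which we read as a rational interpolation problem, as is classical for Loewner matrices \cite{AA}.

\begin{lemma}\label{link}
Let $R=\{1,\dots,2N\}$, $|z|=1$, $\lambda_{2j-1}=\rho_j{\rm e}^{i\psi_{2j-1}}$ and $\lambda_{2k}=z\sigma_k{\rm e}^{i\psi_{2k}}$. Then
$$u_N(z)=U_R(\lambda)\ ,\qquad\frac{|\xi_k(z)|^2}{\|\xi_k\|_{L^2}^2}=g_{R\setminus\{2k\}}(2k)\ .$$
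\end{lemma}
\begin{proof}
With $Q(x)=\prod_k(x-x_{2k})$, consider the polynomials
$$A(x)=Q(x)\Big(1+\sum_k\frac{\lambda_{2k}\xi_k(z)}{x-x_{2k}}\Big)\ ,\qquad B(x)=Q(x)\sum_k\frac{\xi_k(z)}{x-x_{2k}}\ .$$
The equality $A(x_r)=\lambda_rB(x_r)$ is obvious for even $r$, and is \eqref{system} for odd $r$. Hence $A=A_R$, $B=B_R$, and $U_R$ is the coefficient of $x^{N-1}$ in $B$, namely $u_N(z)$.

Let $r=2k$ and $T=R\setminus\{r\}$. Since $W_R=(J-\lambda_r^T)W_T$,
$$B_R(x_r)=-\overline{A_T(x_r)}-\lambda_r^TB_T(x_r)=-\frac{P_T(x_r)}{W_T[\lambda_r]}\ .$$
Thus $g_T(r)=|B_R(x_r)|^2/|P_T(x_r)|$. As $B_R(x_r)=Q'(x_r)\xi_k(z)$, the second formula follows from \eqref{norming}.
\end{proof}

\section{The exact law for the $H^1$ norm}\label{law}
We first work with a fixed $N$. All index sets are subsets of $[2N]:=\{1,\dots,2N\}$, and $\lambda_r=s_r{\rm e}^{i\psi_r}$ with independent uniform angles. In this section and the next one, implicit constants depend only on the exponents. For $a\ne b$, we put
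$$\delta_{ab}:=1-\frac{\min(x_a,x_b)}{\max(x_a,x_b)}\ .$$

\subsection{Fourier expansion in the angles}
For $r\in R$, let $\epsilon_r=(-1)^{\#\{a\in R\,:\,a<r\}}$. Apply \eqref{addition} with $S=\{r\}$ and $T=R\setminus\{r\}$, and recall that $P_T(x_r)$ has the sign $(-1)^{\#\{a\in R\,:\,a>r\}}$. We find
\begin{equation}\label{oneangle}
U_R=U_T+s_r\,\Phi({\rm e}^{-i\epsilon_r\psi_r})\ ,
\end{equation}
where $\Phi$ is a Blaschke factor of distortion $\tau_T(r)$ which does not depend on $\psi_r$. Together with \eqref{phase}, this shows that
\begin{equation}\label{support}
U_R=\sum_{\alpha\in\N^R}c^R_\alpha\exp\Big(-i\sum_{r\in R}\epsilon_r\alpha_r\psi_r\Big)\ ,\qquad c_\alpha^R\ne0\ \Rightarrow\ \sum_{r\in R}\epsilon_r\alpha_r=1\ ,
\end{equation}
where $\N=\{0,1,\dots\}$. We use the notation
$$\la F\ra_R:=\sum_\alpha F(\alpha)|c^R_\alpha|^2\ .$$
A Blaschke factor satisfies $|\hat\Phi(n)|^2=(1-|w|^2)^2|w|^{2n-2}$ for $n\ge1$. Therefore \eqref{oneangle} gives, for every integer $j\ge0$,
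\begin{equation}\label{pure}
\la\alpha_r\ra_R=x_r\ ,\quad\la\alpha_r^2\ra_R=x_r\,\E\,\tau_T(r)\ ,\quad\la\alpha_r^{j+1}\ra_R\asymp x_r\,\E\big[\tau_T(r)^j\big]\ .
\end{equation}
The next lemma is the key to Theorems \ref{exact} and \ref{anomalous}.

\begin{lemma}\label{restriction}
Let $r\in S\subset R$ and $\alpha_S:=\prod_{a\in S}\alpha_a$. Then
$$\la\alpha_S\ra_R=\la\alpha_S\ra_S\ ,$$
and, for every integer $j\ge0$,
$$\la\alpha_r^j\alpha_S\ra_R\lesssim\E\big[\tau_{R\setminus S}(r)^j\big]\ \la\alpha_r^j\alpha_S\ra_S\ .$$
\end{lemma}
\begin{proof}
For $f$ smooth on $\T$, set $Q_j(f)=\sum_n|n|^{j+1}|\hat f(n)|^2$. If $\Phi$ is a Blaschke factor of distortion $\tau$, we claim that
\begin{equation}\label{dirichlet}
Q_0(f\circ\Phi)=Q_0(f)\ ,\qquad Q_j(f\circ\Phi)\lesssim\tau^jQ_j(f)\ .
\end{equation}
Composition with $\Phi$ preserves the analytic and antianalytic parts modulo constants, so we may assume $f\in L^2_+$. The first identity is the conformal invariance of the Dirichlet integral. Next, let $D=\zeta\partial_\zeta$. We have $D(f\circ\Phi)=(VDf)\circ\Phi$, where $V=1/|(\Phi^{-1})'|$ is a trigonometric polynomial of degree one with coefficients bounded by $\tau$. Polarising $Q_0$, we get $Q_j(f\circ\Phi)=Q_0((VD)^jf,f)$. Now $(VD)^j\zeta^n$ is a combination of the $\zeta^m$, $|m-n|\le j$, with coefficients $O(\tau^jn^j)$. The second claim follows from the Cauchy--Schwarz inequality.

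The same statements hold for Hilbert space valued $f$, and $Q_j$ is invariant under conjugation of the function or of the variable. Freeze the angles in $T=R\setminus S$, and consider the quadratic form
$$F\longmapsto\sum_{n\in\mathbb Z^S}|n_r|^j\prod_{a\in S}|n_a|\ |\hat F(n)|^2$$
on functions of the angles in $S$. By \eqref{addition}, $U_R$ is, up to a constant and a conjugation, the function $U_S$ composed in each variable with a Blaschke factor or its conjugate. We apply \eqref{dirichlet} in each variable, then integrate over the frozen angles.
\end{proof}

\subsection{Moments of the distortion}
If $a<b$, then \eqref{examples} shows that $U_{\{a,b\}}$ has the multi-indices $\alpha=(n+1,n)$, with $|c_\alpha|^2=x_a\delta_{ab}^2(1-\delta_{ab})^n$. Summing in $n$ and using Lemma \ref{restriction}, we obtain, for distinct $r,a\in R$ and $j\ge1$,
\begin{align}
\la\alpha_r\alpha_a\ra_R&=\frac{2x_rx_a}{|x_r-x_a|}\ ,\label{pairexact}\\
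\la\alpha_r^j\alpha_a\ra_R&\lesssim\min(x_r,x_a)\,\delta_{ra}^{-j}\ \E\big[\tau_{R\setminus\{r,a\}}(r)^{j-1}\big]\ .\label{pair}
\end{align}
Let us set
$$M_j(r):=\max_{T\subset[2N]\setminus\{r\}}\E\big[\tau_T(r)^j\big]\ ,\qquad\Gamma_j(r):=1+\sum_{a\ne r}\min\Big(1,\frac{x_a}{x_r}\Big)\delta_{ra}^{-j}\ .$$

\begin{lemma}\label{moments}
Terms with an index outside $[2N]$ being omitted, we have
$$M_1(r)\le1+\frac2{\delta_{r-1,r}}+\frac{2x_{r+1}}{x_r\,\delta_{r,r+1}}\ ,\qquad M_j(r)\lesssim\Gamma_j(r)M_{j-1}(r)\quad(j\ge2)\ .$$
\end{lemma}
\begin{proof}
Let $R=T\cup\{r\}$. Multiply the linear relation in \eqref{support} by $\epsilon_r\alpha_r$. By \eqref{pure} and \eqref{pairexact},
$$\E\,\tau_T(r)=\epsilon_r-\sum_{a\in T}\epsilon_r\epsilon_a\frac{2x_a}{|x_r-x_a|}\ .$$
On each side of $r$, the terms alternate in sign and decrease in modulus as $a$ moves away from $r$. This proves the first bound. The same relation gives $\alpha_r^{j+1}\le\alpha_r^j+\sum_{a\in T}\alpha_r^j\alpha_a$, and the second bound follows from \eqref{pure} and \eqref{pair}.
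\end{proof}

\subsection{Proof of Theorem \ref{exact}}
By Lemma \ref{link}, $u_N(z)$ is given by the series \eqref{support} for $R=[2N]$, each term being multiplied by $z^n$, where
\begin{equation}\label{frequency}
n=\sum_k\alpha_{2k}\ ,\qquad n+1=\sum_j\alpha_{2j-1}\ .
\end{equation}
By dominated convergence, $u_N$ converges to $u$ in $L^2(\T^\infty\times\T)$. Hence $(c_\alpha^{[2N]})$ converges in $\ell^2$ to a family $(c_\alpha)$ indexed by finitely supported multi-indices, and
$$\mathcal E_n=\sum_{|\alpha|=2n+1}|c_\alpha|^2\ ,\qquad|\alpha|:=\sum_r\alpha_r\ .$$
Write $\la F\ra=\sum F(\alpha)|c_\alpha|^2$. For fixed $r$ and $j$, the number $\Gamma_j(r)$ is bounded as $N\to\infty$, because $\sum x_a<\infty$. By Lemma \ref{moments} and \eqref{pure}, so is $\la\alpha_r^j\ra_{[2N]}$. Consequently, for every monomial $F$ in the $\alpha_r$, the sequence $\la F^2\ra_{[2N]}$ is bounded, and by uniform integrability
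\begin{equation}\label{limit}
\la F\ra=\lim_{N\to\infty}\la F\ra_{[2N]}\ .
\end{equation}
Using \eqref{frequency}, Tonelli's theorem, \eqref{limit} and \eqref{pairexact}, we conclude that
$$\sum_nn(n+1)\mathcal E_n=\sum_{j,k}\la\alpha_{2j-1}\alpha_{2k}\ra=2\sum_{j,k}\frac{\rho_j^2\sigma_k^2}{|\rho_j^2-\sigma_k^2|}\ .$$
It remains to add $\sum_n(n+1)\mathcal E_n=\sum_j\rho_j^2$. \qed

\section{The anomalous scaling of higher norms}\label{scaling}
We turn to Theorem \ref{anomalous}. Put $p=q(q+1)/2=s(2s-1)\ge3$. By the previous section, $\E\|u\|^2_{H^s}\asymp\la|\alpha|^{q+1}\ra$. Notice also that $\delta_{ab}\asymp1-s_b/s_a$ for $a<b$.

\subsection{The upper bound}
By Fatou's lemma, it is enough to work with $R=[2N]$. Set $\delta_r=\delta_{r,r+1}$ for $r<2N$, and $\delta_{2N}=1$. Define $D_1=1$ and
$$D_r:=\max_{a<r}\frac{r-a}{\delta_{ar}}\quad(r\ge2)\ ,\qquad E_r:=\Big(\frac1{x_r}\sum_{b\ge r}\frac{x_bD_b^p}{(1+b-r)^2}\Big)^{1/p}\ ,$$
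so that $E_r\ge D_r\ge1$.

\begin{lemma}\label{maximal}
We have $\sum_rx_rE_r^p\lesssim\sum_rx_r\delta_r^{-p}$. Moreover, $\Gamma_j(r)\lesssim E_r^j$ for $2\le j\le q$, and $M_j(r)\lesssim E_r^{j(j+1)/2}$ for $0\le j\le q$.
\end{lemma}
\begin{proof}
For $a<r$, we have $(1-\delta_{ar})^{-1}\ge1+\sum_{a\le i<r}\delta_i$. By the inequality between harmonic and arithmetic means,
$$\frac{r-a}{\delta_{ar}}\le r-a+\frac{r-a}{\sum_{a\le i<r}\delta_i}\le r+\frac1{r-a}\sum_{a\le i<r}\frac1{\delta_i}\ .$$
Since $x_r\le x_i$ for $i<r$, the Hardy--Littlewood maximal inequality in $\ell^p$ yields
$$\sum x_rE_r^p\lesssim\sum x_rD_r^p\lesssim\sum r^px_r+\sum x_r\delta_r^{-p}\ .$$
Summation by parts gives $\sum r^{p+1}x_r\delta_r\le(p+1)\sum r^px_r$, while H\"older's inequality gives
$$\sum r^px_r\le\Big(\sum r^{p+1}x_r\delta_r\Big)^{\frac p{p+1}}\Big(\sum x_r\delta_r^{-p}\Big)^{\frac1{p+1}}\ .$$
Hence $\sum r^px_r\lesssim\sum x_r\delta_r^{-p}$, which proves the first claim.

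For $2\le j\le q$, Jensen's inequality shows that
$$\Gamma_j(r)\le1+\sum_{a<r}\frac{D_r^j}{(r-a)^2}+\sum_{b>r}\frac1{(b-r)^2}\Big(\frac{x_bD_b^p}{x_r}\Big)^{j/p}\lesssim E_r^j\ .$$
Finally, Lemma \ref{moments} gives $M_1(r)\le1+2D_r+2(x_{r+1}/x_r)D_{r+1}\lesssim E_r$, and the bound on $M_j(r)$ follows by induction.
\end{proof}

We also need an estimate for three indices.

\begin{lemma}\label{triple}
If $a<r<b$, then
$$\la\alpha_a\alpha_r^{q-1}\alpha_b\ra_R\lesssim\frac{x_b\,M_{q-2}(r)}{(\delta_{ar}\delta_{rb})^{q-1}\,\delta_{ab}}\ .$$
\end{lemma}
\begin{proof}
Let $S=\{a,r,b\}$ and $m=\la\alpha_a\alpha_r^{q-1}\alpha_b\ra_S$. By Lemma \ref{restriction}, the left hand side is $\lesssim M_{q-2}(r)\,m$. For the set $S$, the relation in \eqref{support} reads $\alpha_a+\alpha_b=\alpha_r+1$, so that $\alpha_a\alpha_b\le\alpha_r\min(\alpha_a,\alpha_b)$. Since $\tau_{\{a\}}(r)=(x_a+x_r)/|x_a-x_r|\le2/\delta_{ar}$, and similarly for $b$, estimate \eqref{pair} gives both
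$$m\lesssim\frac{x_b}{\delta_{rb}^q\,\delta_{ar}^{q-1}}\qquad\text{and}\qquad m\lesssim\frac{x_r}{\delta_{ar}^q\,\delta_{rb}^{q-1}}\ .$$
If $\delta_{rb}\ge\delta_{ab}/2$, we use the first bound. Otherwise $x_r\le2x_b$, and $\delta_{ar}\ge\delta_{ab}/2$ because $\delta_{ab}\le\delta_{ar}+\delta_{rb}$. We then use the second bound.
\end{proof}

Expand $|\alpha|^{q+1}$ and single out the smallest and the largest index in each term:
$$|\alpha|^{q+1}\le\sum_r\alpha_r^{q+1}+q(q+1)\sum_{a<b}\alpha_a\alpha_b\Big(\sum_{a\le r\le b}\alpha_r\Big)^{q-1}\ .$$
Since $\sum_{a<r<b}\frac1{(r-a)(b-r)}\le1$, H\"older's inequality implies
$$|\alpha|^{q+1}\lesssim\sum_r\Big(\alpha_r^{q+1}+\sum_{a\ne r}\alpha_r^q\alpha_a\Big)+\sum_{a<r<b}\big((r-a)(b-r)\big)^{q-2}\alpha_a\alpha_r^{q-1}\alpha_b\ .$$
We apply $\la\cdot\ra_R$. By \eqref{pure}, \eqref{pair} and Lemma \ref{maximal}, the term of index $r$ in the first sum contributes
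$$\lesssim x_rM_q(r)+x_r\Gamma_q(r)M_{q-1}(r)\lesssim x_rE_r^p\ .$$
In the second sum, put $l=r-a$ and $m=b-r$. We have $\delta_{ar}^{-1}\le E_r/l$, $\delta_{rb}^{-1}\le E_b/m$ and $\delta_{ab}^{-1}\le E_b/(l+m)$. By Lemmas \ref{maximal} and \ref{triple}, the term of index $(a,r,b)$ contributes
$$\lesssim\frac{x_b\,E_b^q\,E_r^{q(q-1)/2}}{lm(l+m)}\le\frac{x_bE_b^p+x_rE_r^p}{lm(l+m)}\ .$$
The series $\sum_{l,m\ge1}\frac1{lm(l+m)}$ converges. Thus $\la|\alpha|^{q+1}\ra_R\lesssim\sum x_rE_r^p$, and Lemma \ref{maximal} gives the upper bound of Theorem \ref{anomalous}.

\subsection{The lower bound}
Fix $r$, let $2N\ge r+q$, and put $d=\delta_{r,r+q}$. For $0\le j\le q$, set
$$R_j=[2N]\setminus\{r+j+1,\dots,r+q\}\ ,\qquad m_j=\max_{r\le a\le r+j}\E\big[\tau_{R_j\setminus\{a\}}(a)^j\big]\ .$$
We claim that $m_j\ge\frac18d^{-j}m_{j-1}$ for $1\le j\le q$. Let $a$ achieve the maximum defining $m_{j-1}$, and let $b=r+j$ and $T=R_j\setminus\{a,b\}=R_{j-1}\setminus\{a\}$. Freeze the angles in $T$, and write $X=\tau_T(a)$, $Y=\tau_T(b)$. By \eqref{plus},
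$$\tau_{T\cup\{b\}}(a)\ge\frac{x_a+x_b}{|x_a-x_b|}X\ge\frac Xd$$
when $\lambda_b^T$ belongs to a certain half circle. Since $g_T(b)\le2Y$, this event has conditional probability at least $1/(4Y)$. Exchanging $a$ and $b$, and adding the two estimates, we get
$$2m_j\ge\frac{d^{-j}}4\,\E\Big[\frac{X^j}Y+\frac{Y^j}X\Big]\ge\frac{d^{-j}}4\,\E\big[\max(X,Y)^{j-1}\big]\ge\frac{d^{-j}}4\,m_{j-1}\ ,$$
as claimed. Since $m_0=1$, we infer $m_q\gtrsim d^{-p}$. If $d\le\frac12$, then $x_{r+q}\ge x_r/2$, and \eqref{pure} gives
$$\sum_{a=r}^{r+q}\la\alpha_a^{q+1}\ra_{[2N]}\gtrsim x_r\,\delta_{r,r+q}^{-p}\ .$$
If $d>\frac12$, the same bound follows from $\la\alpha_r\ra_{[2N]}=x_r$. We let $N\to\infty$ by means of \eqref{limit}, and sum over $r$. Theorem \ref{anomalous} is proved.

\subsection{Proof of Corollary \ref{criterion}}
Write $\delta_r=\delta_{r,r+1}$. The condition of the corollary means that, for every $\e>0$, the sequence $x_r^\e/\delta_r$ is bounded. If it holds, then, for every $p$,
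$$\sum_rx_r\delta_r^{-p}\le C\sum_r\frac{x_r-x_{r+1}}{\sqrt{x_r}}\le C\int_0^{x_1}\frac{dx}{\sqrt x}<\infty\ ,$$
and all the mean Sobolev norms are finite by Theorem \ref{anomalous}.

Conversely, we have $\la\alpha_{r+1}\ra=x_{r+1}$ and $\la\alpha_r\alpha_{r+1}\ra=2x_{r+1}/\delta_r$. By Jensen's inequality,
$$x_{r+1}\delta_r^{-q}\le\la\alpha_r^q\alpha_{r+1}\ra\le\la|\alpha|^{q+1}\ra\ .$$
Either $\delta_r\ge\frac12$ or $x_r\le2x_{r+1}$. Hence, if $(\mathcal E_n)$ is rapidly decreasing, $x_r\delta_r^{-q}$ is bounded for every $q$. \qed

\section{The almost sure Sobolev exponent}\label{typical}
For $u\in\mathcal T$, let $\phe_k$ be a unit eigenvector of $K_u^2$ for the eigenvalue $\sigma_k^2$. Its modulus is uniquely determined. We measure the number of singular values comparable to $\sigma_k$ by
$$\nu_k:=\sum_{a\ge1}\frac{\min(x_a,x_{2k})}{\max(x_a,x_{2k})}\in[1,\infty)\ .$$

\subsection{Concentration of the eigenfunctions}
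\begin{proposition}\label{concentration}
There is a universal constant $C$ such that, on every torus, for all $k\ge1$ and $\Lambda>0$,
$$\E\int_\T|\phe_k|^2\ {\bf 1}\Big\{\big|\log|\phe_k|^2-L_k\big|\ge\Lambda\sqrt{\nu_k}\Big\}\le C{\rm e}^{-\Lambda/16}\ .$$
\end{proposition}
\begin{proof}
It is enough to prove that
\begin{equation}\label{laplace}
\E\int_\T|\phe_k|^{2+2\theta}\le\exp\big(\theta L_k+C\theta^2\nu_k\big)\ ,\qquad|\theta|\le\tfrac1{16}\ ,
\end{equation}
and to apply Markov's inequality with $\theta=\pm1/(16\sqrt{\nu_k})$.

Let $N\ge k$, $r=2k$, $R=[2N]$ and $g=g_{R\setminus\{r\}}(r)$. In Appendix \ref{meanlog} we show that
\begin{equation}\label{lyapunov}
\E\log g=-L_k^{(N)}\ ,
\end{equation}
where $L_k^{(N)}$ is defined by \eqref{defL} with $\Omega=\bigcup_{j\le N}(\sigma_j^2,\rho_j^2)$.

We estimate the fluctuations of $X=\log g$ by the martingale method. Denote by $\E_a$ the mean over $\psi_a$, and put $Y_a=X-\E_aX$. If $a\ne r$ and $T=R\setminus\{r,a\}$, then \eqref{product} and \eqref{taug} give
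$$g=g_T(r)\,\frac{|x_r-x_a|}{|\lambda_r^T-\lambda_a^T|^2}\ .$$
Only $\lambda_a^T$ depends on $\psi_a$, and $\lambda_r^T-\lambda_a^T$ is a M\"obius function of ${\rm e}^{i\psi_a}$ with no zero and no pole on $\T$. Therefore
$$Y_a=2\log|1-w{\rm e}^{i\psi_a}|-2\log|1-w'{\rm e}^{i\psi_a}|\ ,$$
where $|w|,|w'|<1$ and $w,w'$ do not depend on $\psi_a$. By \eqref{taug}, this is also true for $a=r$. It follows that $\E_a{\rm e}^{|Y_a|/8}\le C$. Furthermore, if $\varrho_a:=\min(s_a,s_r)/\max(s_a,s_r)\le\frac12$, then $|Y_a|\le2\log\frac{1+\varrho_a}{1-\varrho_a}\le C\varrho_a$. Since $\E_aY_a=0$, Taylor's formula gives, in all cases,
$$\E_a\,{\rm e}^{-\theta Y_a}\le\exp(C\theta^2\varrho_a^2)\ ,\qquad|\theta|\le\tfrac1{16}\ .$$
By Jensen's inequality, the martingale differences $\E[Y_a\,|\,\psi_1,\dots,\psi_a]$ satisfy the same bound. Their sum is $X-\E X$, and $\sum_a\varrho_a^2\le\nu_k$. Integrating successively in $\psi_{2N},\dots,\psi_1$, we obtain
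$$\E\,g^{-\theta}\le\exp\big(\theta L_k^{(N)}+C\theta^2\nu_k\big)\ .$$
A Blaschke factor and its inverse have the same distortion, so a change of variable gives $\int_\T|\Phi'|^{1+\theta}=\int_\T|(\Phi^{-1})'|^{-\theta}=\int_\T|\Phi'|^{-\theta}$. Hence $\E\,g^{1+\theta}=\E\,g^{-\theta}$.

By Lemma \ref{link}, $\E\,g^{1+\theta}$ is the left hand side of \eqref{laplace} for $u_N$ instead of $u$. Now $K_{u_N}\to K_u$ in norm and $\sigma_k^2$ is a simple eigenvalue, so the squared moduli of the unit eigenvectors converge in $L^1(\T^\infty\times\T)$. Since $L_k^{(N)}\to L_k$, Fatou's lemma yields \eqref{laplace}.
\end{proof}

\subsection{From the eigenfunctions to the regularity of the symbol}
Concentration of the eigenfunctions is an obstruction to regularity.

\begin{lemma}\label{rough}
Let $\gamma>0$. Assume that, along some sequence of indices $k$,
$$\frac{\sqrt{\nu_k}}{L_k}\to0\ ,\qquad\limsup\frac{\log(1/\sigma_k)}{L_k}<\gamma\ .$$
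Then $\mu(H_+^{\gamma+1/2})=0$.
\end{lemma}
\begin{proof}
Let $s=\gamma+\frac12$, and suppose that $\|u\|_{H^s}\le B$. The Cauchy--Schwarz inequality gives $\|K_uf\|_{H^\gamma}\le\|u\|_{H^s}\|f\|_{L^2}$, whence $\|\phe_k\|_{H^\gamma}\le B/\sigma_k$. Put $n_k=\lceil(4B/\sigma_k)^{1/\gamma}\rceil$, and write $\phe_k=\phe'+\phe''$, where $\phe'$ contains the modes $n<n_k$. Then $|\phe'|^2\le n_k$ and $\|\phe''\|_{L^2}\le\frac14$. On the set where $|\phe_k|^2>4n_k$, we have $|\phe_k|\le2|\phe''|$. Therefore
$$\int_\T|\phe_k|^2\,{\bf 1}\{|\phe_k|^2\le4n_k\}\ge\frac34\ .$$
By assumption, $(L_k-\log(4n_k))/\sqrt{\nu_k}\to+\infty$ along the sequence. Proposition \ref{concentration} then implies $\mu\{\|u\|_{H^s}\le B\}=0$.
\end{proof}

The next lemma, which is deterministic, shows that there is no other obstruction.

\begin{lemma}\label{regular}
Let $u\in\mathcal T$ and $\e,\Lambda>0$. Let $1\le j_0<M$ be integers with $2^{j_0-1}\ge\sigma_1/\e$, and put $h=j_0/M$. Assume that
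\begin{equation}\label{spread}
\sum_{k\,:\,\sigma_k>\e}\Big(h\Lambda+\int_\T|\phe_k|^2\,{\bf 1}\{|\phe_k|^2>\Lambda\}\Big)\le\frac14\ .
\end{equation}
Then, with a universal constant $C$,
$$\sum_{M\le n<2M}|\hat u(n)|^2\le\frac{Cj_0^4}M\sum_{k\ge1}\min(\e,\sigma_k)^2\ .$$
\end{lemma}
\begin{proof}
For $|w|=1-h$, let $e_w(z)=(1-\overline wz)^{-1}$ and $G=he_w$. We have $|G|\le1$ and $\int_\T|G|^2\le h$. Let $P$ be the orthogonal projector onto the span of the $\phe_k$ with $\sigma_k>\e$. By \eqref{spread}, in $L^2$ norms,
$$\|P(Gf)\|^2\le\|f\|^2\sum_{\sigma_k>\e}\int_\T|G|^2|\phe_k|^2\le\tfrac14\|f\|^2\ .$$
Denote by $a_m$ the norm of $f\mapsto K_u(G^mf)$ on $L^2_+$. Since $K_u(G^mf)=\Pi(\overline G^mK_uf)$, we have
\begin{equation}\label{splitting}
\|K_u(G^mf)\|\le a_m\|Pf\|+\|K_u(I-P)f\|\ .
\end{equation}
Applying this to $Gf$, we find $a_{m+1}\le a_m/2+\e$. Thus $a_m\le2^{-m}\sigma_1+2\e\le3\e$ for $m\ge j_0-1$.

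Let $v=(u-u(0))/z$, so that $(K_uf\,|\,f')=(v\,|\,ff')$. For $j\ge j_0$,
$$\frac{h^jv^{(j)}(w)}{j!}=h^j\,(v\,|\,z^je_w^{j+1})=h\,\big(K_u(G^{j-1}e_w)\,\big|\,z^je_w\big)\ .$$
Using $\|e_w\|^2\le1/h$ and \eqref{splitting} with $f=e_w$, we infer
$$\Big|\frac{h^jv^{(j)}(w)}{j!}\Big|^2\le18h\sum_k\min(\e,\sigma_k)^2|\phe_k(w)|^2\ .$$
Averaging over the argument of $w$ gives
$$\sum_{n\ge j}b(n,j)^2|\hat u(n+1)|^2\le18h\sum_k\min(\e,\sigma_k)^2\ ,$$
where $b(n,j)=\binom njh^j(1-h)^{n-j}$. If $j\le(n+1)h<j+1$, then $j$ is a mode of the binomial law $b(n,\cdot)$. By Markov's inequality, this law gives mass at least $\frac12$ to $\{0,\dots,2j+1\}$, so that $b(n,j)\ge1/(4j+4)$. We conclude by summing over $j_0\le j<2j_0$.
\end{proof}

\subsection{Proof of Theorem \ref{almostsure}}
Let $\gamma_*\in[0,\infty]$ be the lower limit in the statement. The decay assumption implies, for small $\e$,
\begin{equation}\label{count}
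\sum_r\min(\e,s_r)^2\le C\e^2|\log\e|^{1/\beta}\ .
\end{equation}
In particular, $\nu_k\le C(1+|\log\sigma_k|)^{1/\beta}$, so that $\sqrt{\nu_k}=o(|\log\sigma_k|)$. For every $\gamma>\gamma_*$, Lemma \ref{rough} therefore shows that $\mu(H_+^{\gamma+1/2})=0$.

Now let $0<\gamma<\gamma_*$. For a large integer $i$, set $M=2^i$, $\e=M^{-\gamma}$ and $j_0=\lceil(\gamma+1)i\rceil$. There are $O(i^{1/\beta})$ indices $k$ with $\sigma_k>\e$. For these indices, $\nu_k=O(i^{1/\beta})$ and $L_k\le\vartheta'\log M$, where $\vartheta'<1$ does not depend on $i$. Fix $\vartheta\in(\vartheta',1)$. By Proposition \ref{concentration},
$$\E\sum_{\sigma_k>\e}\int_\T|\phe_k|^2\,{\bf 1}\{|\phe_k|^2>M^\vartheta\}\le Ci^{1/\beta}\exp\big(-c\,i^{1-\frac1{2\beta}}\big)\ .$$
The right hand side is summable in $i$. By the Borel--Cantelli lemma, \eqref{spread} holds almost surely with $\Lambda=M^\vartheta$ for all large $i$. Lemma \ref{regular} and \eqref{count} then give
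$$\sum_{2^i\le n<2^{i+1}}|\hat u(n)|^2\le Ci^{4+1/\beta}\,2^{-(1+2\gamma)i}\ ,$$
so that $u\in H^s$ for every $s<\frac12+\gamma$. Letting $\gamma$ tend to $\gamma_*$ along sequences on both sides, we obtain the theorem. \qed

\section{Nested pairs and generic solutions}\label{nested}
It remains to establish Theorem \ref{generic}. The definitions of $L_k$ and $\nu_k$ make sense for any $u\in C^\infty_+$ such that $\rho_k>\sigma_k>\rho_{k+1}$, the singular values being repeated according to multiplicity and completed by zeroes. For $j\ge1$, let $\mathcal O_j$ be the set of $u\in C^\infty_+$ for which there is such an index $k$ with
$$L_k>j\,\big(\sqrt{\nu_k}+|\log\sigma_k|\big)\ .$$

\begin{lemma}\label{opendense}
The set $\mathcal O_j$ is open and dense in $C^\infty_+$.
\end{lemma}

Let us first see how the theorem follows. By \cite[Lemma 2]{GG4}, the smooth functions lying on a nonresonant torus form a dense $G_\delta$ set. We intersect it with all the $\mathcal O_j$. On the torus of any element of this intersection, Lemma \ref{rough} applies for every $\gamma>0$, so $\mu(H^s_+)=0$ for $s>\frac12$. The set $\{v\in\mathcal T:\|v\|_{H^s}\le M\}$ is thus closed in $\mathcal T$ and of measure zero. Since the trajectory is equidistributed, the proportion of time it spends in this set tends to zero.

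\begin{proof}[Proof of Lemma \ref{opendense}]
The map $u\mapsto(s_r)\in\ell^2$ is continuous. On the open set where $\rho_k>\sigma_k>\rho_{k+1}$, the functions $\sigma_k$ and $\nu_k$ are therefore continuous, and $L_k$ is lower semicontinuous by Fatou's lemma. Hence $\mathcal O_j$ is open.

For the density, it is enough to approximate a function $u_N$ given by \eqref{system}. Let $m$ be a large odd integer and $\e={\rm e}^{-\sqrt m}$. To the singular values of $u_N$, we append
$$\e{\rm e}^{\eta_1}>\dots>\e{\rm e}^{\eta_m}>\e>\e{\rm e}^{-\eta_m}>\dots>\e{\rm e}^{-\eta_1}>\e'>0\ ,$$
where $\eta_1\le1$ and $0<\eta_{i+1}\le\eta_i/2$. We give the angle $\pi$ to each $\e{\rm e}^{-\eta_i}$, and the angle $0$ to the other new values. Call $\tilde u$ the resulting rational function. The central value $\e$ has the even index $2k=2N+m+1$.

We first check that $\tilde u\in\mathcal O_j$ for large $m$. In \eqref{defL}, put $y=\e^2{\rm e}^{2a}$ and $y'=\e^2{\rm e}^{-2b}$. The measure becomes $da\,db/\sinh^2(a+b)$. If $\eta_i<a<2\eta_i$ and $\eta_i/2<b<\eta_i$, exactly $2(m-i)+2$ of the $x_r$ lie between $y'$ and $y$, so that $(y,y')\in\Omega_k$. These $m$ rectangles are disjoint, and each has measure at least $1/(2\sinh^23)$. Thus $L_k\ge cm$, whereas $\sqrt{\nu_k}+|\log\sigma_k|\le\sqrt{2N+2m+2}+\sqrt m$.

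It remains to choose the parameters so that $\tilde u$ is close to $u_N$. We use Lemma \ref{link}, and let successively $\e',\eta_m,\dots,\eta_1$ tend to $0$. By \eqref{addition} and the smoothness in Lemma \ref{wedderburn}, the first limit simply deletes $\e'$. Next, the two members of the innermost pair $T$ have indices of the same parity. The corresponding numbers $\lambda_r$ are thus $\pm\omega\e{\rm e}^{\pm\eta}$, where $\eta=\eta_m$ and $\omega$ is either $1$ or $z$. A direct check gives
$$W_T=J^2-\e^2-2\e\,\overline\omega\,(\sinh\eta)\,J\ .$$
As $\eta\to0$, we have $U_T\to0$, and $\lambda_r^T\to\lambda_r$ for every $r\notin T$ other than $2k$, while $\lambda_{2k}^T=\omega^2\overline{\lambda_{2k}}$. These limits hold in $C^\infty(\T)$ with respect to $z$. By \eqref{addition}, the effect of the limit is to delete the pair and to replace the central number $\lambda_{2k}$ by $\omega^2\overline{\lambda_{2k}}$.

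After $m$ such steps, the iterated limit of $\tilde u$ in $C^\infty(\T)$ is $F(z,\e z^d)$ for some integer $|d|\le2m+1$, where
$$F(z,\lambda)=U_{\{1,\dots,2N+1\}}(\lambda_1,\dots,\lambda_{2N},\lambda)$$
and $\lambda_1,\dots,\lambda_{2N}$ are attached to $u_N$ and $z$ as in Lemma \ref{link}. The function $F$ does not depend on $m$, is smooth near $\T\times\{0\}$, and satisfies $F(z,0)=u_N(z)$. Hence, for every $l$,
$$\|F(z,\e z^d)-u_N\|_{C^l(\T)}\le C_l\,m^l{\rm e}^{-\sqrt m}\ .$$
Given a neighbourhood of $u_N$, we choose $m$ large, and then $\eta_1,\dots,\eta_m,\e'$ small, in this order. The function $\tilde u$ then belongs both to this neighbourhood and to $\mathcal O_j$.
\end{proof}

\appendix
\section{A formula for the mean logarithm}\label{meanlog}
We prove \eqref{lyapunov}. For a finite set $R$, let $V_R$ be the determinant of size $|R|$ whose row of index $a\in R$ is
$$\big(J^i[\lambda_a]\big)_{0\le i<|R|}=(1,\ \lambda_a,\ x_a,\ x_a\lambda_a,\ x_a^2,\ \dots)\ .$$
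If $T=R\setminus\{r\}$, column operations replace the last column by $(W_T[\lambda_a])_{a\in R}$. Therefore
\begin{equation}\label{cramer}
V_R=\pm V_T\,W_T[\lambda_r]\ ,\qquad g_T(r)=|P_T(x_r)|\,\frac{|V_T|^2}{|V_R|^2}\ .
\end{equation}

\begin{lemma}\label{mahler}
Let $I$ be the set of $r\in R$ such that $\#\{a\in R:a>r\}$ is odd, and write $\Delta(S)=\prod_{a,b\in S,\,a<b}(x_a-x_b)$. Then
$$\E\log|V_R|=\log\Big(\Delta(I)\,\Delta(R\setminus I)\prod_{r\in I}s_r\Big)\ .$$
\end{lemma}
\begin{proof}
We use an elementary fact, familiar from the theory of amoebas \cite{FPT}. Let $V$ be a polynomial of degree at most one in each of $\zeta_1,\dots,\zeta_n$, with no zero on $\T^n$, and let $d_i\in\{0,1\}$ be its winding number in $\zeta_i$. Then the mean of $\log|V|$ on $\T^n$ is the logarithm of the modulus of the coefficient of $\prod\zeta_i^{d_i}$. Indeed, write $V=V^0+\zeta_nV^1$. We have $|V^{d_n}|>|V^{1-d_n}|$ on $\T^{n-1}$. By Jensen's formula, the mean of $\log|V|$ over $\zeta_n$ is $\log|V^{d_n}|$. By Rouch\'e's theorem, $V^{d_n}$ has the winding numbers $d_1,\dots,d_{n-1}$, and we conclude by induction.

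We apply this to $V_R$, with $\zeta_r={\rm e}^{i\psi_r}$. By \eqref{cramer}, $V_R$ does not vanish, and its winding number in $\zeta_r$ is that of $A_T(x_r)-B_T(x_r)\lambda_r$. By \eqref{determinant}, this number is $1$ exactly when $P_T(x_r)<0$, that is, when $r\in I$. Finally, Laplace's expansion shows that the coefficient of $\prod_{r\in I}\lambda_r$ in $V_R$ is $\pm\Delta(I)\Delta(R\setminus I)$.
\end{proof}

Take $R=[2N]$, $r=2k$ and $T=R\setminus\{r\}$. For $R$, the set $I$ consists of the odd indices. For $T$, it consists of the even indices $a<r$ and the odd indices $b>r$. Lemma \ref{mahler} and \eqref{cramer} give
\begin{align*}
-\E\log g_T(r)={}&2\sum_{a<r<b}(-1)^{a+b}\log(x_a-x_b)\\
&+\sum_{a\ne r}(-1)^a\log|x_a-x_r|-\sum_{a<r}(-1)^a\log x_a\ .
\end{align*}
On the other hand, put $x_0=+\infty$ and $x_{2N+1}=0$. Up to a null set, the domain of the integral $L_k^{(N)}$ is the union of the rectangles $(x_{a+1},x_a)\times(x_{b+1},x_b)$ with $0\le a<r\le b\le2N$ and $a+b$ even. We integrate $(y-y')^{-2}=\partial_y\partial_{y'}\log(y-y')$ on each of them and collect the values of $\log(y-y')$ at the corners. The terms at $y=+\infty$ cancel. For $1\le a<r<b\le2N$, the corner $(x_a,x_b)$ has the coefficient $2(-1)^{a+b}$. The corners $(x_a,x_r)$, $(x_r,x_b)$ and $(x_a,0)$ have the coefficients $(-1)^a$, $(-1)^b$ and $-(-1)^a$ respectively, while $(x_r,x_r)$ and $(x_r,0)$ do not occur. We recover the above sum, and \eqref{lyapunov} is proved.

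\end{document}
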